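\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\bS}{\mathbb S}
\newcommand{\bQ}{\mathbb Q}
\begin{document}
\title{Ultrafilters on the least \(\omega_1\)-strongly compact cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg proved that the least \(\omega_1\)-strongly compact cardinal \(\kappa\) carries a countably complete Fr\'echet uniform ultrafilter, and asked whether it must carry \(2^{2^\kappa}\) of them. We show that it need not. Relative to large cardinals, the number can be \(2^\kappa\), or any prescribed cardinal of cofinality greater than \(\kappa\) between \(2^\kappa\) and \(2^{2^\kappa}\).
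\end{abstract}

\section{Introduction}
An uncountable cardinal \(\kappa\) is {\it \(\omega_1\)-strongly compact} if every \(\kappa\)-complete filter extends to a countably complete ultrafilter \cite{BM1,BM2}. Under the Ultrapower Axiom, the least such cardinal is supercompact \cite{SC}, so it carries \(2^{2^\kappa}\) countably complete ultrafilters all of whose members have size \(\kappa\). Goldberg \cite[Section 3]{Frechet} showed in ZFC that it carries at least one, and asked whether it carries \(2^{2^\kappa}\). We show that ZFC does not prove this.

\begin{thm}\label{Main}
Suppose \(\delta\) is measurable and \(\langle\kappa_i : i<\delta\rangle\) is an increasing sequence of supercompact cardinals above \(\delta\), with supremum \(\kappa\). In a forcing extension, \(\kappa\) is the least \(\omega_1\)-strongly compact cardinal and carries exactly \(2^\kappa\) countably complete ultrafilters.
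\end{thm}

In this model \(\kappa\) is a strong limit cardinal, and then \(2^\kappa\) is the least possible value (Lemma \ref{Minimum}). In fact the number of ultrafilters and the value of \(2^{2^\kappa}\) can be prescribed separately. Theorem \ref{Main} is the case \(\mu=\kappa^+\) of the following.

\begin{thm}\label{General}
Let \(\delta\), \(\langle\kappa_i : i<\delta\rangle\) and \(\kappa\) be as above. Suppose \(\mu\leq\nu\) are cardinals with \(\cf(\mu)>\kappa\) and \(\nu^{\kappa^+}=\nu\). Then there is a forcing extension, preserving all cardinals \({\geq}\,\kappa\), in which:
\begin{enumerate}[(1)]
\item \(\kappa\) is the least \(\omega_1\)-strongly compact cardinal.
\item \(\kappa\) is a strong limit cardinal of cofinality \(\delta\), \(2^\kappa=\kappa^+\), and \(2^{2^\kappa}=\nu\).
\item \(\kappa\) carries exactly \(\mu\) countably complete ultrafilters, and \(\mu\) of them are Fr\'echet uniform.
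\end{enumerate}
\end{thm}

Bagaria and Magidor \cite{BM1} first made the least \(\omega_1\)-strongly compact cardinal singular, using Radin forcing. Other ways of separating \(\omega_1\)-strong compactness from strong compactness are due to Gitik \cite{Gitik}, You--Yuan \cite{YY}, and, for singular cardinals, Rinot--You--Yuan \cite{RYY}. From this line of work we take the idea of destroying compactness in the universe and recovering it after an ultrapower by a small measure. Recovering compactness by further forcing goes back to Kunen \cite{Kunen}. The new point here is that all the countably complete ultrafilters of the resulting model can be accounted for. To do this we combine Silver's theorem on indecomposable ultrafilters with strong compactness, as Goldberg does in \cite{Ultimate}, except that our strongly compact cardinal exists only in an outer model.

We do not settle the larger problem in the background of \cite{Frechet}, whether \(\omega_1\)-strong compactness, strong compactness and supercompactness are equiconsistent. Standard facts about forcing, including Easton's lemma, the L\'evy--Solovay theorem and the intermediate model theorem, can be found in \cite{Jech}.

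\section{Fr\'echet cardinals}
\begin{defn}
An ultrafilter on an infinite set \(X\) is {\it Fr\'echet uniform} if each of its members has cardinality \(|X|\). A cardinal is {\it Fr\'echet} if some countably complete ultrafilter on it is Fr\'echet uniform.
\end{defn}

We use three known results. The first two are discussed in \cite[Section 3]{Frechet}.

\begin{thm}[Kunen--Prikry \cite{KP}]\label{KP}
If \(\rho\) is regular and \(\rho^+\) is Fr\'echet, then \(\rho\) is Fr\'echet.\qed
\end{thm}

\begin{thm}[Goldberg \cite{Frechet}]\label{LeastFrechet}
The least \(\omega_1\)-strongly compact cardinal is Fr\'echet.\qed
\end{thm}

\begin{thm}[Silver \cite{Silver}]\label{Silver}
Suppose \(\rho\) is regular, no cardinal in \([\rho,2^\rho]\) is Fr\'echet, and \(U\) is a countably complete ultrafilter on \(X\). Then there are \(\gamma<\rho\) and \(p:X\to\gamma\) such that every \(f:X\to\rho\) agrees \(U\)-almost everywhere with \(h\circ p\) for some \(h:\gamma\to\rho\).\qed
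\end{thm}

This is a special case of the version proved in \cite[Section 4]{Frechet}. Indeed, the hypothesis makes \(U\) indecomposable at every cardinal in \([\rho,2^\rho]\). That version then gives an ultrafilter \(E\) on some \(\gamma<\rho\) and a factor map \(k:M_E\to M_U\) with \(j_U(\rho)\subseteq\ran(k)\). Take \(p\) with \([p]_U=k([\mathrm{id}]_E)\).

The next lemma is also well known.

\begin{lma}\label{Reflection}
Suppose \(\rho\) is a regular Fr\'echet cardinal and \(S\subseteq\rho\) is a stationary set of ordinals of cofinality \(\omega\). Then \(S\cap\beta\) is stationary in \(\beta\) for some \(\beta<\rho\) of uncountable cofinality.
\end{lma}
\begin{proof}
Let \(j:V\to M\) be an ultrapower embedding with \(\rho_*=\sup j[\rho]<j(\rho)\). Since \(j\) is continuous at ordinals of cofinality \(\omega\), the preimage of any club in \(\rho_*\) is \(\omega\)-closed and unbounded in \(\rho\). So \(j[S]\) is stationary in \(\rho_*\). Hence in \(M\), \(\rho_*\) has uncountable cofinality and \(j(S)\cap\rho_*\) is stationary. Now use elementarity.
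\end{proof}

\section{Lower bounds in ZFC}
This section is not needed for the proof of Theorem \ref{General}. It shows that the value in Theorem \ref{Main} is optimal, and gives two cases where Goldberg's question has a positive answer.

\begin{lma}\label{Minimum}
A Fr\'echet strong limit cardinal \(\kappa\) carries at least \(2^\kappa\) countably complete Fr\'echet uniform ultrafilters.
\end{lma}
\begin{proof}
The tree \({}^{<\kappa}2\) has size \(\kappa\). For each \(x\in{}^\kappa 2\), copy a countably complete Fr\'echet uniform ultrafilter onto the branch \(\{x\res\alpha:\alpha<\kappa\}\). Distinct branches meet in fewer than \(\kappa\) points, so we get distinct ultrafilters on the tree.
\end{proof}

\begin{defn}
Suppose \(\kappa\) is singular, \(\tau=\cf(\kappa)\), and \(\langle\rho_i:i<\tau\rangle\) is a cofinal sequence in \(\kappa\). A family \(\mathcal F\subseteq\prod_{i<\tau}\rho_i\) is {\it almost free} if for each \(\sigma\in P_{\kappa^+}(\mathcal F)\) there is \(h_\sigma:\sigma\to\tau\) such that \(f(i)\neq g(i)\) whenever \(f,g\in\sigma\) are distinct and \(i\geq h_\sigma(f),h_\sigma(g)\).
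\end{defn}

\begin{prp}\label{Positive}
The least \(\omega_1\)-strongly compact cardinal \(\kappa\) carries \(2^{2^\kappa}\) countably complete Fr\'echet uniform ultrafilters in each of the following cases:
\begin{enumerate}[(1)]
\item \(\kappa^{<\kappa}=\kappa\).
\item \(\kappa\) is a singular strong limit cardinal with an almost free family of size \(2^\kappa\).
\end{enumerate}
\end{prp}
\begin{proof}
It is enough to find \(2^{2^\kappa}\) countably complete ultrafilters on a set of size \(\kappa\), since their products with an ultrafilter given by Theorem \ref{LeastFrechet} are distinct and Fr\'echet uniform.

Case (1) is the classical argument. By Hausdorff's theorem there is a \(\kappa\)-independent family of \(2^\kappa\) subsets of \(\kappa\). Each way of choosing between these sets and their complements generates a \(\kappa\)-complete filter, which extends to a countably complete ultrafilter.

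In case (2), let \(\mathcal F\subseteq\prod_{i<\tau}\rho_i\) be the family. Extend the fine filter on \(P_{\kappa^+}(\mathcal F)\) to a countably complete ultrafilter \(F\). Since \(\kappa\) is Fr\'echet, its cofinality \(\tau\) carries a countably complete Fr\'echet uniform ultrafilter \(D\). For \(A\subseteq\mathcal F\), set
\[x_A(\sigma,i)=\{f(i):f\in A\cap\sigma\text{ and }h_\sigma(f)\leq i\}\]
Define an ultrafilter \(U_A\) on \(\{(i,x):i<\tau,\ x\subseteq\rho_i\}\) by
\[B\in U_A\iff\{\sigma:\{i:(i,x_A(\sigma,i))\in B\}\in D\}\in F\]
If \(f\in\sigma\) and \(i\geq h_\sigma(f)\), then \(f(i)\in x_A(\sigma,i)\) if and only if \(f\in A\). Thus \(\{(i,x):f(i)\in x\}\in U_A\) if and only if \(f\in A\). So the countably complete ultrafilters \(U_A\) are distinct.
\end{proof}

\section{The forcing}
{\it From now on, \(\delta\), \(\langle\kappa_i:i<\delta\rangle\), \(\kappa\), \(\mu\) and \(\nu\) are as in Theorem \ref{General}.} A forcing is {\it \(\rho\)-directed closed} if its directed subsets of size less than \(\rho\) have lower bounds. Since \(\kappa_i\) is regular and above \(\delta\), we have \(\sup_{k<i}\kappa_k<\kappa_i\).

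\begin{lma}\label{Preparation}
After a forcing that preserves cardinals \({\geq}\,\kappa\) and the inequality \(\cf(\mu)>\kappa\), we may assume:
\begin{enumerate}[(1)]
\item \(\delta\) is measurable.
\item Each \(\kappa_i\) is supercompact and remains so after any \(\kappa_i\)-directed closed forcing.
\item \(2^{\kappa_0}=\kappa_0^+\) and \(2^{\kappa^+}=\nu\).
\item \(\lambda^\kappa=\lambda\) for every cardinal \(\lambda\) with \(\cf(\lambda)>\kappa\). In particular \(2^\kappa=\kappa^+\) and \(\mu^\kappa=\mu\).
\end{enumerate}
\end{lma}
\begin{proof}
Clause (4) holds in any model where all the \(\kappa_i\) are supercompact. For regular \(\lambda>\kappa\), Solovay's theorem \cite{Solovay} gives \(\lambda^{<\kappa_i}=\lambda\) for each \(i\), so \(\lambda^\kappa\leq(\lambda^{<\kappa})^\delta=\lambda\). The singular case follows since every function from \(\kappa\) to \(\lambda\) is bounded.

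By Laver's theorem \cite{Laver}, if \(\rho\) is supercompact and \(\tau<\rho\), then some \(\tau\)-directed closed forcing of size \(\rho\) makes the supercompactness of \(\rho\) indestructible by \(\rho\)-directed closed forcing. Iterate these forcings with full support in length \(\delta\), taking \(\rho=\kappa_i\) and \(\tau=(\delta+\sup_{k<i}\kappa_k)^{++}\) at stage \(i\). At stage \(0\), follow Laver's forcing by \(\Add(\kappa_0^+,1)\).

The forcing before stage \(i\) has size less than \(\kappa_i\), so \(\kappa_i\) is still supercompact at that stage. Everything after Laver's forcing for \(\kappa_i\) is \(\kappa_i\)-directed closed, which gives (2). No subsets of \(\delta\) are added, and no subsets of \(\kappa_0^+\) are added after stage \(0\). This gives (1) and \(2^{\kappa_0}=\kappa_0^+\).

For each \(i\), the iteration is a forcing of size \(\kappa_i\) followed by a \(\kappa_i\)-closed forcing. So the cofinality of \(\kappa^+\) stays above every \(\kappa_i\), and \(\kappa^+\) is preserved. The iteration has a dense set of size \(\kappa^\delta=\kappa^+\), so larger cofinalities and the equation \(\nu^{\kappa^+}=\nu\) are preserved too. Finally force with \(\Add(\kappa^+,\nu)\), which is \(\kappa^+\)-directed closed and preserves cofinalities.
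\end{proof}

{\it We write \(V\) for this prepared model.} We will add a nonreflecting stationary subset to each \(\kappa_i\), together with \(\mu\) clubs that avoid it.

\begin{defn}
Suppose \(\rho\) is inaccessible. A condition in \(\bS_\rho\) is a pair \((\alpha,s)\) where \(\alpha<\rho\), \(s\subseteq\alpha\) consists of ordinals of cofinality \(\omega\), and \(s\cap\beta\) is nonstationary in \(\beta\) for each \(\beta\leq\alpha\) of uncountable cofinality. We set \((\alpha',s')\leq(\alpha,s)\) if \(\alpha'\geq\alpha\) and \(s'\cap(\alpha+1)=s\).

A condition in \(\bQ_\rho\) is a triple \((\alpha,s,c)\) where \((\alpha,s)\in\bS_\rho\), \(c\) is a function with \(0\in\dom(c)\in P_\rho(\mu)\), and each \(c(\zeta)\) is a closed subset of \(\alpha+1\) that contains \(\alpha\) and is disjoint from \(s\). We set \((\alpha',s',c')\leq(\alpha,s,c)\) if \((\alpha',s')\leq(\alpha,s)\), \(\dom(c)\subseteq\dom(c')\), and \(c'(\zeta)\cap(\alpha+1)=c(\zeta)\) for all \(\zeta\in\dom(c)\).
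\end{defn}

\begin{lma}\label{OneStep}
Suppose \(\rho\) is inaccessible.
\begin{enumerate}[(1)]
\item \(\bQ_\rho\) is \(\rho\)-directed closed.
\item The map \((\alpha,s,c)\mapsto(\alpha,s)\) is a projection from \(\bQ_\rho\) to \(\bS_\rho\).
\item \(\bS_\rho\) has size \(\rho\), and forces that the union of the sets \(s\) in the generic filter is stationary in \(\rho\).
\item For \(\zeta<\mu\), let \(C^\zeta\) be the union of the sets \(c(\zeta)\) in a \(\bQ_\rho\)-generic filter. The \(C^\zeta\) are pairwise distinct clubs in \(\rho\).
\end{enumerate}
\end{lma}
\begin{proof}
(1) Let \(Z\) be a nonempty directed set of fewer than \(\rho\) conditions \(q=(\alpha_q,s_q,c_q)\). Put \(\alpha=\sup_{q\in Z}\alpha_q\) and \(s=\bigcup_{q\in Z}s_q\). For \(\zeta\in\bigcup_{q\in Z}\dom(c_q)\), put
\[c(\zeta)=\{\alpha\}\cup\bigcup\{c_q(\zeta):q\in Z,\ \zeta\in\dom(c_q)\}\]
By directedness, the conditions with \(\zeta\in\dom(c_q)\) have heights \(\alpha_q\) with supremum \(\alpha\), and their sets \(c_q(\zeta)\) cohere. So \(c(\zeta)\) is closed and disjoint from \(s\). If \(\alpha\) is not one of the \(\alpha_q\), then \(c(0)\cap\alpha\) is a club in \(\alpha\) disjoint from \(s\). Hence \((\alpha,s,c)\) is a condition, and it lies below every member of \(Z\).

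(2) Given \((\alpha,s,c)\) and \((\alpha',s')\leq(\alpha,s)\), let \(c'(\zeta)=c(\zeta)\cup\{\alpha'\}\). Then \((\alpha',s',c')\leq(\alpha,s,c)\).

(3) By (1) and (2), \(\rho\) remains regular. Let \(\dot C\) name a club. Below any condition, choose a descending sequence \((\alpha_n,s_n)\) such that \((\alpha_{n+1},s_{n+1})\) forces \(\dot C\) to meet the interval \((\alpha_n,\alpha_{n+1})\). Let \(\alpha=\sup_n\alpha_n\). Then \((\alpha+1,\bigcup_ns_n\cup\{\alpha\})\) is a condition. It forces \(\alpha\) into both \(\dot C\) and the generic set.

(4) Any \(\zeta\) can be added to \(\dom(c)\) with value \(\{\alpha\}\), and heights can be raised as in (2). To separate \(C^\zeta\) from \(C^{\zeta'}\), raise the height from \(\alpha\) to \(\alpha+2\) and put \(\alpha+1\) into just one of them.
\end{proof}

Let \(\bQ=\prod_{i<\delta}\bQ_{\kappa_i}\), with full support, and let \(G\subseteq\bQ\) be \(V\)-generic. Write \(S_i\) and \(\langle C_i^\zeta:\zeta<\mu\rangle\) for the sets added at coordinate \(i\), and let \(S=\langle S_i:i<\delta\rangle\). Since \(\bQ\) is \(\kappa_0\)-closed, it adds no sequences of ordinals of length less than \(\kappa_0\). So every model of ZFC between \(V\) and \(V[G]\) is closed under \({<}\kappa_0\)-sequences in \(V[G]\).

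\begin{lma}\label{Arithmetic}
\(\bQ\) preserves each \(\kappa_i\) and all cardinals \({\geq}\,\kappa\). In \(V[G]\), \(2^\beta\leq\mu\) for all \(\beta<\kappa\), and \(2^{\kappa^+}=\nu\).
\end{lma}
\begin{proof}
The {\it support} of a condition is the set of pairs \((i,\zeta)\) at which it specifies a closed set. If two conditions have the same \(\bS_{\kappa_i}\)-part for every \(i\) and agree on the intersection of their supports, then their coordinatewise union is a condition. Supports have size at most \(\kappa\), and \(2^\kappa=\kappa^+\), so the \(\Delta\)-system lemma shows that \(\bQ\) is \(\kappa^{++}\)-cc. In the same way \(\bQ\res i\) is \(\kappa_i\)-cc, because its supports have size at most \(\delta+\sup_{k<i}\kappa_k\) and \(\kappa_i\) is inaccessible.

The factor \(\bQ\res[i,\delta)\) is \(\kappa_i\)-closed. By Easton's lemma, every sequence of ordinals of length less than \(\kappa_i\) in \(V[G]\) lies in \(V[G\res i]\). Hence each \(\kappa_i\) stays regular, and the cofinality of \(\kappa^+\) stays above each \(\kappa_i\). So \(\kappa\) and \(\kappa^+\) are preserved. Larger cardinals are preserved by the chain condition.

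Finally \(|\bQ|\leq\mu^\kappa=\mu\). Counting nice \(\bQ\res i\)-names gives \(2^\beta\leq\mu\) for \(\beta<\kappa_i\). There are at most \(\mu^{\kappa^+}\leq\nu\) nice \(\bQ\)-names for subsets of \(\kappa^+\), and already \(2^{\kappa^+}=\nu\) in \(V\).
\end{proof}

\section{The model of tails}
Our model retains the stationary sets, but remembers the clubs only up to a bounded set of coordinates \(i<\delta\).

\begin{defn}
Let
\[H=\{q\in\bQ:q\res[i,\delta)\in G\res[i,\delta)\text{ for some }i<\delta\}\]
Let \(W=V[S,H]\), and for \(i<\delta\) let \(W_i=V[S\res i][G\res[i,\delta)]\).
\end{defn}

By the intermediate model theorem, \(W\) is a forcing extension of \(V\). Both \(S\) and \(H\) can be computed in any \(W_i\), so
\[V\subseteq W\subseteq W_i\subseteq W_0=V[G]\]
By Lemma \ref{Arithmetic}, all these models have the same cardinals \({\geq}\,\kappa\).

\begin{lma}\label{Wi}
For each \(i<\delta\):
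\begin{enumerate}[(1)]
\item \(\kappa_i\) is supercompact in \(W_i\).
\item Every sequence of ordinals of length less than \(\kappa_i\) in \(W_i\) lies in \(V[S\res i]\), and hence in \(W\).
\end{enumerate}
\end{lma}
\begin{proof}
By Lemma \ref{OneStep}(2), \(W_i\) is a generic extension of \(V\) by
\[\prod_{k<i}\bS_{\kappa_k}\times\prod_{i\leq k<\delta}\bQ_{\kappa_k}\]
The first factor has size less than \(\kappa_i\), and the second is \(\kappa_i\)-directed closed. For (1), force with the second factor first, and apply indestructibility and the L\'evy--Solovay theorem. Clause (2) is Easton's lemma.
\end{proof}

\begin{lma}\label{Gaps}
The following hold in \(W\):
\begin{enumerate}[(1)]
\item \(\kappa\) is a strong limit cardinal of cofinality \(\delta\), \(2^\kappa=\kappa^+\), and \(2^{\kappa^+}=\nu\).
\item No \(\kappa_i\) is Fr\'echet.
\item No cardinal in \([\kappa_0,2^{\kappa_0}]\) is Fr\'echet.
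\end{enumerate}
\end{lma}
\begin{proof}
By Lemma \ref{Wi}(2) at \(i+1\), \(W\) has the same subsets of \(\kappa_i\) as \(V[S\res(i+1)]\). The latter is an extension of \(V\) by a forcing of size \(\kappa_i\). So \(\kappa_i^+\) and \(2^{\kappa_i}\) are the same in \(W\) as in \(V\), and \(\kappa\) is a strong limit cardinal in \(W\). No \(\delta\)-sequences of ordinals have been added, so \(\cf(\kappa)=\delta\) and \(2^\kappa=\kappa^\delta=\kappa^+\) in \(W\). Since \(2^{\kappa^+}=\nu\) in both \(V\) and \(V[G]\), the same holds in \(W\). This proves (1).

The set \(S_i\) is stationary in \(V[S_i]\). It stays stationary in \(V[S\res(i+1)]\), a further extension by a forcing of size less than \(\kappa_i\). Therefore it is stationary in \(W\). For each \(\beta<\kappa_i\) of uncountable cofinality, some club in \(\beta\) from \(V\) avoids \(S_i\). Now Lemma \ref{Reflection} gives (2).

Since \(2^{\kappa_0}=\kappa_0^+\) in \(W\), clause (3) follows from (2) and Theorem \ref{KP}.
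\end{proof}

\section{The \(\omega_1\)-strong compactness of \(\kappa\)}\label{Compactness}
None of the models \(W_i\) is contained in \(W\). In this section we show that their ultraproduct is.

Fix a normal ultrafilter \(D\in V\) on \(\delta\). It is still a normal ultrafilter in \(V[G]\). Let \(j\) be the ultrapower embedding of \(V[G]\) by \(D\). As \(V\) and \(W\) are closed under \(\delta\)-sequences, \(j\res V\) and \(j\res W\) are the ultrapower embeddings by \(D\) computed in \(V\) and in \(W\). We write \(j(V)\subseteq V\) and \(j(W)\subseteq W\) for their targets.

\begin{lma}\label{Tail}
The filter \(G^*=j(G)\res[\delta,j(\delta))\) belongs to \(W\).
\end{lma}
\begin{proof}
Let \(I=[\delta,j(\delta))\). Since \(H\) and \(j\res\bQ\) belong to \(W\), it is enough to show that
\[G^*=\{u\in j(\bQ)\res I:j(q)\res I\leq u\text{ for some }q\in H\}\]
Suppose \(q\in H\), and fix \(i<\delta\) with \(q\res[i,\delta)\in G\res[i,\delta)\). Since \(j(i)=i\), we have \(j(q)\res[i,j(\delta))\in j(G)\res[i,j(\delta))\). So \(j(q)\res I\in G^*\). This gives one inclusion.

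For the other, suppose \(v\in j(G)\). Then \(v=j(f)(\delta)\) for some \(f:\delta\to G\), and \(f\in V\). By the closure of \(\bQ\), there is a dense set of conditions \(q\) such that for every \(\xi<\delta\), either \(q\leq f(\xi)\) or \(q\) is incompatible with \(f(\xi)\). Take such a \(q\) in \(G\). Then \(q\leq f(\xi)\) for all \(\xi\), so \(j(q)\leq v\). Also \(q\in H\).
\end{proof}

\begin{defn}
Let \(\kappa^*=j(\langle\kappa_i:i<\delta\rangle)(\delta)\) and \(M^*=j(V)[j(S)\res\delta][G^*]\).
\end{defn}

Thus \(M^*\) is the model with index \(\delta\) in the image under \(j\) of the sequence of models \(W_i\). Note that \(j(\kappa_i)<\kappa^*<j(\kappa)\) for all \(i<\delta\).

\begin{lma}\label{Mstar}
\begin{enumerate}[(1)]
\item \(j(W)\subseteq M^*\subseteq W\).
\item \(\kappa^*\) is supercompact in \(M^*\).
\item Every set of ordinals in \(M^*\) of order type less than \(\kappa^*\) belongs to \(j(W)\).
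\end{enumerate}
\end{lma}
\begin{proof}
We have \(j(V)\subseteq W\) and \(j(S)\in j(W)\subseteq W\). By Lemma \ref{Tail}, \(G^*\in W\). So \(M^*\) is a generic extension of \(j(V)\) by a filter in \(W\), and therefore \(M^*\subseteq W\). The remaining assertions follow by applying \(j\) to Lemma \ref{Wi} and to the fact that \(W\subseteq W_i\) for all \(i<\delta\).
\end{proof}

\begin{thm}\label{Least}
In \(W\), \(\kappa\) is the least \(\omega_1\)-strongly compact cardinal.
\end{thm}
\begin{proof}
Fix a cardinal \(\lambda\geq\kappa\), and let \(Z=P_{\kappa^*}(j(\lambda))^{M^*}\). In \(M^*\), choose a \(\kappa^*\)-complete fine ultrafilter \(F\) on \(Z\). By Lemma \ref{Mstar}(3), \(Z\subseteq j(P_\kappa(\lambda)^W)\). Since \(j(W)\subseteq M^*\), the set
\[U=\{A\in W:A\subseteq P_\kappa(\lambda)^W\text{ and }j(A)\cap Z\in F\}\]
is an ultrafilter on \(P_\kappa(\lambda)^W\) for the sets of \(W\). It belongs to \(W\), because \(F\in W\) and \(j\res W\) is definable in \(W\). It is fine because \(F\) is. If \(\langle A_n:n<\omega\rangle\) is a sequence of sets in \(U\), then \(\langle j(A_n):n<\omega\rangle\) belongs to \(M^*\) and has intersection \(j(\bigcap_nA_n)\). So \(U\) is countably complete.

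Now work in \(W\). Let \(\{B_\alpha:\alpha<\lambda\}\) be a \(\kappa\)-complete filter, listed possibly with repetitions. For \(\sigma\in P_\kappa(\lambda)\), choose \(x_\sigma\in\bigcap_{\alpha\in\sigma}B_\alpha\). The image of \(U\) under \(\sigma\mapsto x_\sigma\) is a countably complete ultrafilter containing every \(B_\alpha\). So \(\kappa\) is \(\omega_1\)-strongly compact.

If some \(\gamma<\kappa\) were \(\omega_1\)-strongly compact, every regular cardinal \({\geq}\,\gamma\) would be Fr\'echet, by extending its cobounded filter. This contradicts Lemma \ref{Gaps}(2).
\end{proof}

\section{The number of ultrafilters on \(\kappa\)}
Each of the \(\mu\) sequences of clubs leaves a trace in \(W\) in the form of an ultrafilter.

\begin{prp}\label{Lower}
In \(W\), \(\kappa\) carries at least \(\mu\) countably complete Fr\'echet uniform ultrafilters.
\end{prp}
\begin{proof}
We keep the notation of Section \ref{Compactness}. In \(W\), let
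\[Y=\{(i,x):i<\delta\text{ and \(x\) is a bounded subset of }\kappa_i\}\]
Then \(|Y|=\kappa\) in \(W\). For \(\zeta<\mu\), let \(C^*_\zeta=j(\langle C^\zeta_i:i<\delta\rangle)(\delta)\). Since \(C^\zeta_i\in W_i\) for all \(i\), we have \(C^*_\zeta\in M^*\). By Lemma \ref{OneStep}(4), the \(C^*_\zeta\) are distinct clubs in \(\kappa^*\). By Lemma \ref{Mstar}(3), \((\delta,C^*_\zeta\cap\alpha)\in j(Y)\) for all \(\alpha<\kappa^*\).

In \(M^*\), fix a nonprincipal \(\kappa^*\)-complete ultrafilter \(F\) on \(\kappa^*\). For \(A\in P(Y)^W\), set
\[A\in U^\zeta\iff\{\alpha<\kappa^*:(\delta,C^*_\zeta\cap\alpha)\in j(A)\}\in F\]
As in Theorem \ref{Least}, \(U^\zeta\) belongs to \(W\) and is a countably complete ultrafilter there.

Suppose \(|A|<\kappa\) in \(W\), say \(|A|\leq\kappa_i\). In \(M^*\), \(|j(A)|\leq j(\kappa_i)<\kappa^*\), and each fiber of the map \(\alpha\mapsto C^*_\zeta\cap\alpha\) is bounded in \(\kappa^*\). So \(A\notin U^\zeta\). Thus \(U^\zeta\) is Fr\'echet uniform.

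Finally suppose \(\zeta\neq\zeta'\), and fix \(\beta\) in exactly one of \(C^*_\zeta\) and \(C^*_{\zeta'}\). Write \(\beta=j(f)(\delta)\) with \(f\in V\), and let \(A=\{(i,x)\in Y:f(i)\in x\}\). For \((\delta,x)\in j(Y)\), we have \((\delta,x)\in j(A)\) if and only if \(\beta\in x\). So \(A\) belongs to exactly one of \(U^\zeta\) and \(U^{\zeta'}\).
\end{proof}

The upper bound rests on a general lemma about outer models.

\begin{lma}\label{Representation}
Suppose \(N\) is an inner model of \(N'\), both satisfying \textnormal{ZFC}, and \(\rho\) is a cardinal such that:
\begin{enumerate}[(1)]
\item \(\rho\) is strongly compact in \(N'\).
\item \(N\) is closed under \({<}\rho\)-sequences in \(N'\).
\item In \(N\), no cardinal in \([\rho,2^\rho]\) is Fr\'echet.
\end{enumerate}
Let \(U\) be a countably complete ultrafilter of \(N\) on a set \(X\). Then there are \(\gamma<\rho\), an ultrafilter \(E\in N\) on \(\gamma\), and a sequence \(\langle U_\xi:\xi<\gamma\rangle\in N'\) of \(\rho\)-complete ultrafilters of \(N'\) on \(X\), such that for all \(A\in P(X)^N\),
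\[A\in U\iff\{\xi<\gamma:A\in U_\xi\}\in E\]
\end{lma}
\begin{proof}
Work first in \(N\), where \(\rho\) is inaccessible. Take \(p:X\to\gamma\) from Theorem \ref{Silver}, and let \(E\) be the image of \(U\) under \(p\). For \(\sigma\in P_\rho(P(X))\) and \(x\in X\), let
\[t_\sigma(x)=\{A\in\sigma:x\in A\}\]
The function \(t_\sigma\) has fewer than \(\rho\) values. So there is \(h_\sigma:\gamma\to\ran(t_\sigma)\) such that \(t_\sigma=h_\sigma\circ p\) on a set in \(U\). Choose \(g_\sigma:\gamma\to X\) with \(t_\sigma\circ g_\sigma=h_\sigma\). For \(U\)-almost every \(x\), the points \(x\) and \(g_\sigma(p(x))\) lie in the same members of \(\sigma\). Therefore for all \(A\in\sigma\),
\begin{equation}\label{Local}
A\in U\iff\{\xi<\gamma:g_\sigma(\xi)\in A\}\in E
\end{equation}

Now work in \(N'\). By (2), the set \(P_\rho(P(X)^N)\) is the same in the two models. Let \(F\) be a \(\rho\)-complete fine ultrafilter on it, and let \(U_\xi\) be the image of \(F\) under \(\sigma\mapsto g_\sigma(\xi)\). Fix \(A\in P(X)^N\). Since \(F\) is fine and \(\rho\)-complete, there is a single \(\sigma\) such that \(A\in\sigma\) and for all \(\xi<\gamma\),
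\[g_\sigma(\xi)\in A\iff A\in U_\xi\]
Applying (\ref{Local}) to this \(\sigma\) finishes the proof.
\end{proof}

\begin{prp}\label{Upper}
In \(W\), \(\kappa\) carries at most \(\mu\) countably complete ultrafilters.
\end{prp}
\begin{proof}
Lemma \ref{Representation} applies with \(N=W\), \(N'=V[G]\) and \(\rho=\kappa_0\). Its hypotheses hold by Lemma \ref{Wi}(1), the closure of \(\bQ\), and Lemma \ref{Gaps}(3). So each countably complete ultrafilter of \(W\) on \(\kappa\) is determined by an ultrafilter \(E\) on some \(\gamma<\kappa_0\) and a sequence \(\langle U_\xi\cap W:\xi<\gamma\rangle\), where each \(U_\xi\) is a \(\kappa_0\)-complete ultrafilter of \(V[G]\) on \(\kappa\).

We count these data in \(V[G]\). Since \(\kappa\) is the union of the \(\kappa_i\) for \(i<\delta\), and \(\delta<\kappa_0\), each \(U_\xi\) contains some \(\kappa_i\). Then \(U_\xi\cap W\) is determined by \(i\) and the subset \(U_\xi\cap P(\kappa_i)^W\) of \(P(\kappa_i)^W\). The set \(P(\kappa_i)^W\) has size less than \(\kappa\), because \(\kappa\) is a strong limit cardinal in \(W\). By Lemma \ref{Arithmetic}, there are at most \(\mu\) possibilities for \(U_\xi\cap W\). So there are at most \(\mu^{<\kappa_0}=\mu\) possibilities for the sequence. There are at most \(\kappa_0\) possibilities for \(E\).

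Thus in \(V[G]\), the set of countably complete ultrafilters of \(W\) on \(\kappa\) has size at most \(\mu\). Since \(\mu^+\) is the same in \(W\) and \(V[G]\), this set has size at most \(\mu\) in \(W\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{General}]
The model \(W\) is a forcing extension of the original universe. Cardinals \({\geq}\,\kappa\) are preserved by Lemmas \ref{Preparation} and \ref{Arithmetic}. Clause (1) is Theorem \ref{Least}, clause (2) is Lemma \ref{Gaps}(1), and clause (3) follows from Propositions \ref{Lower} and \ref{Upper}.
\end{proof}

Comparing this with Proposition \ref{Positive}, we obtain a consequence that does not mention ultrafilters.

\begin{cor}
If \(\mu<\nu\), then in \(W\) there is no almost free family of size \(\kappa^+\) at \(\kappa\).\qed
\end{cor}

Two cases are not covered by the results above.

\begin{qst}
Let \(\kappa\) be the least \(\omega_1\)-strongly compact cardinal. Can the number of countably complete ultrafilters on \(\kappa\) have cofinality less than \(\kappa\)? If \(\kappa\) is regular and \(\kappa^{<\kappa}>\kappa\), can this number be less than \(2^{2^\kappa}\)?
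\end{qst}

\end{document}
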